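\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alt}{\mathrm{alt}}
\newcommand{\dalt}{\mathrm{dalt}}

\begin{document}

\title{The alternation number of a non-positive closed 3-braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the alternation number of a 3-braid knot whose writhe and number of full twists do not have the same sign. It equals the dealternating number and attains the upper bound of Abe and Kishimoto. The lower bound comes from the hard Lefschetz property of HOMFLY homology. We also extend the formula of Abe and Kishimoto to links and to a family of 3-braids with one negative crossing.
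\end{abstract}

\maketitle

\section{Introduction}

Links in this paper are oriented and lie in $S^3$. The \textit{dealternating number} $\dalt(L)$ of a link $L$ is the least number of crossing changes which turn some diagram of $L$ into an alternating diagram~\cite{adams}. The \textit{alternation number} $\alt(L)$ is the Gordian distance from $L$ to the set of alternating links~\cite{kawauchi}. We have $\alt(L)\le\dalt(L)$. The \textit{Turaev genus} of a non-split link, which we recall in Section~\ref{sec:lower}, also satisfies $g_T(L)\le\dalt(L)$ \cite[Corollary~5.4]{AK}.

Let $\widehat\beta$ denote the closure of a braid $\beta$, and put $\Delta=\sigma_1\sigma_2\sigma_1$. By Murasugi's classification~\cite{murasugi}, a 3-braid knot which is not a torus knot is the closure of a braid
\begin{equation}\label{eq:form}
\beta=\Delta^{2n}\prod_{i=1}^{r}\sigma_1^{-p_i}\sigma_2^{q_i}
\qquad(n\in\mathbb{Z},\quad r,p_i,q_i\ge1).
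\end{equation}
For such a braid we put $p=\sum p_i$ and $q=\sum q_i$. Its writhe is $w=6n-p+q$. Up to conjugation, taking the mirror image changes the signs of $n$ and $w$, and $\widehat\beta$ is alternating when $n=0$. So it is enough to consider $n\ge1$.

Abe and Kishimoto proved that $\dalt(\widehat\beta)\le n$ \cite[Theorem~2.5]{AK}. For a family of positive 3-braid knots they obtained $\alt=\dalt=n-1$ \cite[Theorem~3.1]{AK}. Their lower bound was Abe's inequality $|s-\sigma|/2\le\alt$, where $s$ is the Rasmussen invariant and $\sigma$ is the signature~\cite{abe}. Lowrance determined the Turaev genus of a closed 3-braid up to an error of one~\cite{lowrance}. Tru\"ol computed the three invariants for all positive 3-braid knots, and proved that
\[
n-1\le\alt(\widehat\beta)\le\dalt(\widehat\beta)\le n
\]
for all knots of the form \eqref{eq:form} \cite{truol}. When $n=1$, the choice between the two values is settled by Stoimenow's classification of alternating links of braid index three~\cite{stoimenow}. When $n\ge2$, we know of no earlier example with $\alt(\widehat\beta)=n$.

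Our main result is the following.\vspace{2mm}\\
{\bf Theorem 4.1.~}
Let $\beta$ be a 3-braid of the form \eqref{eq:form} with $n\ge1$.
\begin{enumerate}
\item If $w<0$, or if $w=0$ and $\widehat\beta$ is a knot, then
\[
\alt(\widehat\beta)=\dalt(\widehat\beta)=g_T(\widehat\beta)=n.
\]
\item If $p\le2n+1$, then
\[
\alt(\widehat\beta)=\dalt(\widehat\beta)=g_T(\widehat\beta)=n-1.
\]
\end{enumerate}

Fix $n$, and let the length of the word following $\Delta^{2n}$ tend to infinity. Then the proportion of words to which (1) applies tends to one half. The braids in (2) with $p\le2n$ are conjugate to positive braids, and for knots this case is due to Abe--Kishimoto and Tru\"ol. The case $p=2n+1$ contains knots which are not closures of positive 3-braids, such as $10_{161}$.

Theorem~3.1 of \cite{AK} gives the value $k+r-1$ for the braids below when $k\ge0$. For negative $k$ a different formula appears.\vspace{2mm}\\
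{\bf Corollary 4.3.~}
Let $K$ be a knot which is the closure of $\Delta^{2k}\prod_{i=1}^r\sigma_1^{a_i}\sigma_2^{b_i}$, where $a_i,b_i\ge2$. If $k$ lies in the closed interval with end points $-r$ and $-\frac16\sum(a_i+b_i)$, then
\[
\alt(K)=\dalt(K)=|k+r|.
\]

Abe's inequality gives only $n-1$ for the knots in Theorem~\ref{thm:main}(1). We replace $s$ by its analogue $s_\infty$ in HOMFLY homology. The missing unit comes from the next theorem, which holds for any number of strands.\vspace{2mm}\\
{\bf Theorem 3.4.~}
Let $K$ be a knot which is the closure of a $b$-braid of writhe $w$. If $w<b-1$, then $s_\infty(K)\ge w-b+3$.
\vspace{2mm}

Thus the Bennequin bound $w-b+1\le s_\infty(K)$ is strict whenever its left side is negative. We deduce this from the hard Lefschetz theorem of Gorsky, Hogancamp and Mellit~\cite{GHM} and from work of Chandler and Gorsky~\cite{CG}. The closest earlier results are the computations of Lewark~\cite{lewark}, who separated the $\mathfrak{sl}_N$ concordance invariants from $s$ on certain pretzel knots, and those of \cite{CG}, where $s_\infty\ne s$ is observed for the 3-braid knot $10_{125}$.

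We do not determine the alternation number of every closed 3-braid. For $n\ge2$, $w>0$ and $p\ge2n+2$, we have only a partial result.

Section~\ref{sec:upper} contains the upper bound needed for Theorem~\ref{thm:main}(2). In Section~\ref{sec:lower} we prove Theorem~\ref{thm:strict} and obtain lower bounds for links. The two are combined in Section~\ref{sec:main}. Section~\ref{sec:rest} treats some of the remaining braids, and shows that the condition on $w$ in Theorem~\ref{thm:main}(1) cannot be weakened to $w\le2n+2$.

\section{An upper bound for a closed 3-braid with one negative crossing}\label{sec:upper}

In this section we improve the bound $\dalt(\widehat\beta)\le n$ by one when $p\le2n+1$. The case $m=0$ of the first lemma is \cite[Lemma~2.2]{AK}.

\begin{lemma}\label{lem:diagram}
Let
\[
\gamma=\Bigl(\prod_{i=1}^{r}\sigma_1^{a_i}\sigma_2^{b_i}\Bigr)\sigma_1^{-1}\sigma_2^{m}\sigma_1,
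\]
where $r,a_i,b_i\ge1$ and $m\ge0$. Then $\dalt(\widehat\gamma)\le r-1$.
\end{lemma}

\begin{proof}
We ignore orientations and read products of tangles from top to bottom. Let $\tau_1,\tau_2,\tau_3$ be the generators of $B_4$, and let $\tau$ be the generator of $B_2$. Let $\cup_i$ be the crossingless tangle with four upper and two lower ends which joins the $i$-th and $(i+1)$-st upper ends. Let $\cap_i$ be the same tangle upside down. We have the isotopies
\begin{equation}\label{eq:caps}
\tau_2\tau_1\cup_2=\cup_1,\qquad \tau_3\cup_1=\cup_1\tau,\qquad \tau_2\cup_2=\cup_2 .
\end{equation}

Define $f\colon B_3\to B_4$ by $f(\sigma_1)=\tau_1$ and $f(\sigma_2)=\tau_2^{-1}\tau_3\tau_2$. This homomorphism inserts a new strand in the third position, which passes on the same side of the other strands at all of its crossings. In the tangle $T=\cap_2\,f(\gamma)\cup_2$, the new strand joins the two middle ends of $\gamma$. Hence we obtain $\widehat\gamma$ by joining the two left ends of $T$ on the left and the two right ends on the right.

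Put $W_i=\tau_1^{a_i}\tau_2^{-1}\tau_3^{b_i}$, so that $f(\sigma_1^{a_i}\sigma_2^{b_i})=W_i\tau_2$. By \eqref{eq:caps},
\begin{align*}
\tau_2\,f(\sigma_1^{-1}\sigma_2^m\sigma_1)\cup_2
&=\tau_2\,(\tau_2\tau_1)^{-1}\tau_3^m(\tau_2\tau_1)\cup_2\\
&=\tau_2\,(\tau_2\tau_1)^{-1}\cup_1\tau^m\\
&=\cup_2\,\tau^m .
\end{align*}
Therefore $T$ has the diagram
\[
\cap_2\,W_1\,\tau_2\,W_2\,\tau_2\cdots\tau_2\,W_r\cup_2\tau^m .
\]
Take the checkerboard coloring in which the regions between the first and second positions, and those between the third and fourth positions, are black. At a crossing $\tau_1$, $\tau_3$ or $\tau$, the black corners are the upper and lower ones. At a crossing $\tau_2^{\pm1}$, they are the left and right ones. So the crossings $\tau_1,\tau_3,\tau$ and $\tau_2^{-1}$ all have the same type with respect to the coloring. Changing the $r-1$ crossings $\tau_2$ therefore makes the closed diagram alternating.
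\end{proof}

We use the identities
\begin{align}
\Delta^2&=\sigma_1^2\sigma_2\sigma_1^2\sigma_2,\label{eq:zero}\\
\Delta^2\sigma_1^{-1}&=\sigma_2^2\sigma_1\sigma_2^2,\label{eq:one}\\
\Delta^2\sigma_1^{-1}\sigma_2^k\sigma_1^{-1}&=\sigma_2\sigma_1^{k+2}\sigma_2.\label{eq:two}
\end{align}
The second follows from the first by exchanging the generators. For the third, since $\Delta^2$ is central and $\Delta\sigma_2=\sigma_1\Delta$, the left side equals $(\sigma_1^{-1}\Delta)\sigma_1^k(\Delta\sigma_1^{-1})$.

\begin{theorem}\label{thm:upper}
Let $\beta$ be a 3-braid of the form \eqref{eq:form} with $n\ge1$ and $p\le2n+1$. Then $\dalt(\widehat\beta)\le n-1$.
\end{theorem}

\begin{proof}
Write $\beta=\Delta^{2n}\prod_{j=1}^{p}\sigma_1^{-1}\sigma_2^{k_j}$ with $k_j\ge0$. It suffices to conjugate $\beta$ to a braid as in Lemma~\ref{lem:diagram} with $r=n$.

\noindent{\bf Case 1:} $n\le p\le2n$. Divide the $p$ letters $\sigma_1^{-1}$ into $n$ groups, each consisting of one letter or of two successive ones. Give one factor $\Delta^2$ to each group and apply \eqref{eq:one} or \eqref{eq:two}. Each group becomes a positive power of $\sigma_1$ between positive powers of $\sigma_2$. So $\beta$ is conjugate to $\prod_{i=1}^n\sigma_1^{a_i}\sigma_2^{b_i}$ with $a_i,b_i\ge1$.

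\noindent{\bf Case 2:} $p<n$. By Case 1, $\beta$ is conjugate to $\Delta^{2(n-p)}\prod_{i=1}^p\sigma_1^{a_i}\sigma_2^{b_i}$. By \eqref{eq:zero},
\[
\Delta^2\sigma_1^a\sigma_2^b=\sigma_1^{a+2}\sigma_2\,\sigma_1^2\sigma_2^{b+1}.
\]
So each remaining factor $\Delta^2$ adds one pair of syllables, and we end with $n$ pairs.

\noindent{\bf Case 3:} $p=2n+1$. Applying \eqref{eq:two} to the first $2n$ letters $\sigma_1^{-1}$ in pairs gives
\[
\beta=\Bigl(\prod_{i=1}^n\sigma_2\sigma_1^{k_{2i-1}+2}\sigma_2^{k_{2i}+1}\Bigr)\sigma_1^{-1}\sigma_2^{k_p}.
\]
Moving the initial $\sigma_2\sigma_1$ to the end gives the required form, with $m=k_p+1$.
\end{proof}

\section{A lower bound for the alternation number of a closed braid}\label{sec:lower}

We begin with the facts on HOMFLY homology that we need. Let $\mathcal H(K)$ be the reduced triply graded homology of a knot $K$ over $\mathbb C$~\cite{KR}. It is finite dimensional. We use only its $q$-grading and its $a$-grading, which take even values, with the conventions of \cite[Section~2]{CG}. (Here the letter $q$ is unrelated to the sum $\sum q_i$.)

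\begin{lemma}[\cite{rasmussen}]\label{lem:ras}
\ 
\begin{enumerate}
\item If $K$ is the closure of a $b$-braid of writhe $w$, then the $a$-degrees of $\mathcal H(K)$ lie between $w-b+1$ and $w+b-1$.
\item There is a spectral sequence with first page $\mathcal H(K)$ whose $i$-th differential changes the degree $(q,a)$ by $(2i,-2i)$. Its last page is one-dimensional and satisfies $q+a=0$.
\end{enumerate}
\end{lemma}

We define $s_\infty(K)$ to be the $a$-degree of this last page. Up to sign, it is the invariant $S$ proposed by Dunfield, Gukov and Rasmussen~\cite{DGR}. In the notation of \cite{CG} it is $-S(K)$.

In the next lemma, (1) is due to Gorsky, Hogancamp and Mellit, who write $\overline{F_2}$ for the operator, and (2) is due to Chandler and Gorsky.

\begin{lemma}[{\cite[Section~1.5]{GHM}, \cite[Section~3]{CG}}]\label{lem:lefschetz}
There is an operator $E$ on $\mathcal H(K)$ which changes $(q,a)$ by $(4,0)$ and has the following properties.
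\begin{enumerate}
\item For $j\ge0$, the map $E^j$ is an isomorphism from the part of $q$-degree $-2j$ to the part of $q$-degree $2j$.
\item The operator $E$ commutes with the differentials of the spectral sequence in Lemma~\ref{lem:ras}, and so acts on each page.
\end{enumerate}
\end{lemma}

For each knot $K$ and all large $N$, the number $s_\infty(K)/2$ equals the reduced $\mathfrak{sl}_N$ invariant associated with $x^N-x$ and its root $0$ \cite[Section~2.3]{CG}. Lewark and Lobb proved that these are slice-torus invariants~\cite{LL}. This gives the following.

\begin{lemma}[\cite{CG}, \cite{LL}]\label{lem:slicetorus}
The invariant $s_\infty$ is additive under connected sum. If two knots $K$ and $K'$ are joined by a connected oriented smooth cobordism of genus $g$ in $S^3\times[0,1]$, then $|s_\infty(K)-s_\infty(K')|\le2g$.
\end{lemma}

\begin{theorem}\label{thm:strict}
Let $K$ be a knot which is the closure of a $b$-braid of writhe $w$. If $w<b-1$, then $s_\infty(K)\ge w-b+3$.
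\end{theorem}

\begin{proof}
Put $a_0=w-b+1$. This number is negative, and it is even because $K$ is a knot. By Lemma~\ref{lem:ras}(1), we only need to exclude $s_\infty(K)=a_0$.

Suppose that $s_\infty(K)=a_0$, and let $V$ be the part of $\mathcal H(K)$ of $a$-degree $a_0$. Every differential lowers the $a$-degree, and there is nothing below $a_0$. So every element of $V$ is a cycle on every page. The last page is therefore $V/V'$, where $V'$ is the graded subspace of elements which become zero on some page. By Lemma~\ref{lem:lefschetz}(2), we have $E(V')\subset V'$.

By Lemma~\ref{lem:ras}(2), the quotient $V/V'$ is concentrated in $q$-degree $-a_0$. Choose $x\in V\setminus V'$ of this degree. Since $-a_0>0$, Lemma~\ref{lem:lefschetz}(1) gives $y\in V$ of $q$-degree $-a_0-4$ with $E(y)=x$. The quotient $V/V'$ vanishes in the degree of $y$, so $y\in V'$. Then $x\in V'$, a contradiction.
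\end{proof}

We now extend $s_\infty$ to links. (See \cite{CC} for slice-torus invariants of links in general.) For a link $L$, put
\[
s_\infty(L)=\min\,\bigl(s_\infty(K)-\chi(F)\bigr),
\]
where $K$ runs over all knots and $F$ over all connected oriented smooth cobordisms from $L$ to $K$. If $(K_0,F_0)$ is one such pair, then gluing $F_0$ to $F$ along $L$ and applying Lemma~\ref{lem:slicetorus} gives
\[
s_\infty(K)-\chi(F)\ge s_\infty(K_0)+\chi(F_0).
\]
So the minimum exists, and it agrees with the previous definition when $L$ is a knot.

For a diagram $D$, we write $c_+(D)$ and $c_-(D)$ for the numbers of positive and negative crossings, $w(D)$ for the writhe, and $o(D)$ for the number of Seifert circles. The proof of (2) below is Livingston's~\cite{livingston}.

\begin{lemma}\label{lem:links}
\ 
\begin{enumerate}
\item An oriented band move changes $s_\infty$ by at most one.
\item If $L_-$ is obtained from $L_+$ by changing a positive crossing, then
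\[
0\le s_\infty(L_+)-s_\infty(L_-)\le2 .
\]
\item For any diagram $D$ of $L$, we have $|s_\infty(L)-w(D)|\le o(D)-1$.
\item Let $L$ be an $\ell$-component link which is the closure of a $b$-braid of writhe $w$. If $w+\ell<b$, then $s_\infty(L)\ge w-b+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Attaching the trace of the band move to $F$ gives a connected cobordism with Euler characteristic $\chi(F)-1$.

(2) Smoothing or inserting a crossing is a band move, so the upper bound follows from (1). Let $J$ be the left-handed trefoil. By Lemma~\ref{lem:ras}(1), we have $s_\infty(J)\le-2$. Summing a minimizing cobordism for $L_+$ with $J\times[0,1]$ along an arc gives $s_\infty(L_+\#J)\le s_\infty(L_+)-2$.

Tie $J$ next to the crossing, so that $L_+\#J$ is given locally by $\sigma_1\sigma_2^{-3}$ with the third strand closed. One band move gives
\[
\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-2}=\sigma_1^{-1}\sigma_2^{-1}\sigma_1^{-1},
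\]
which destabilizes to $\sigma_1^{-2}$. A second band move gives $\sigma_1^{-1}$, that is, $L_-$. Hence $s_\infty(L_-)\le s_\infty(L_+\#J)+2\le s_\infty(L_+)$.

(3) By Yamada's theorem~\cite{yamada}, $L$ is the closure of a braid with $b=o(D)$ strands and writhe $w=w(D)$. If $L$ has $\ell$ components, we can append $\ell-1$ positive generators so that the closure becomes a knot $K$. By (1) and Lemma~\ref{lem:ras}(1),
\[
s_\infty(L)\ge s_\infty(K)-(\ell-1)\ge w-b+1 .
\]
Appending negative generators instead gives $s_\infty(L)\le w+b-1$.

(4) The braid for the knot $K$ in (3) has writhe $w+\ell-1<b-1$. So Theorem~\ref{thm:strict} improves the displayed inequality by two.
\end{proof}

Let $|s_AD|$ and $|s_BD|$ be the numbers of circles in the all-A and all-B states of a diagram $D$. Our convention is that the A-splice of a positive crossing is its oriented smoothing. For a connected diagram with $c(D)$ crossings, the genus of the Turaev surface~\cite{turaev} is
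\[
g_T(D)=\tfrac12\bigl(c(D)+2-|s_AD|-|s_BD|\bigr).
\]
It is non-negative, and it vanishes for connected sums of connected alternating diagrams. The Turaev genus $g_T(L)$ of a non-split link is the minimum of $g_T(D)$ over its diagrams.

We normalize the signature so that the right-handed trefoil has $\sigma=2$. The next inequality was proved for $s$ by Dasbach and Lowrance~\cite{DL}, and for slice-torus invariants by Jung, Kang and Kim~\cite{JKK}. We include the argument for our extension to links.

\begin{lemma}\label{lem:turaev}
For a connected diagram $D$ of a link $L$, we have
\[
s_\infty(L)-\sigma(L)\le2g_T(D).
\]
\end{lemma}

\begin{proof}
Write $c_\pm=c_\pm(D)$ and $o=o(D)$. Let $D_0$ be obtained by smoothing all positive crossings of $D$, and let $k$ be the number of connected components of the diagram $D_0$. Choose $k-1$ positive crossings of $D$ which join these components into a tree, and smooth only the other $c_+-k+1$ positive crossings. The chosen crossings are now nugatory, so we may make them negative without changing the link. The resulting diagram has writhe $-c_--k+1$ and $o$ Seifert circles. By Lemma~\ref{lem:links}(1) and (3),
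\[
s_\infty(L)\le(c_+-k+1)+(-c_--k+o).
\]
We have $|s_AD_0|=|s_AD|$ and $|s_BD_0|=o$. Since each component of $D_0$ has non-negative Turaev genus, $|s_AD|+o\le c_-+2k$. Hence
\[
s_\infty(L)\le c_+-|s_AD|+1 .
\]

The all-B state surface of $D$ has first Betti number $c(D)-|s_BD|+1$. By the Gordon--Litherland formula~\cite{GL}, $\sigma(L)-c_+$ is the signature of a form on the first homology of this surface. This gives the known bound (see \cite{DL})
\[
\sigma(L)\ge|s_BD|-c_--1 .
\]
The lemma follows by subtraction.
\end{proof}

Let $\eta(L)$ be the nullity of the symmetrized Seifert form of a connected Seifert surface of $L$. The following is the analogue of Abe's inequality~\cite{abe}.

\begin{proposition}\label{prop:lower}
For any link $L$, we have
\[
s_\infty(L)-\sigma(L)-\eta(L)\le2\,\alt(L).
\]
\end{proposition}

\begin{proof}
Denote the left side by $\delta(L)$. Let $L_+$ and $L_-$ be as in Lemma~\ref{lem:links}(2). Their symmetrized Seifert matrices can be chosen to agree except in one diagonal entry, which with our sign convention is larger for $L_+$. So the number of negative eigenvalues drops by zero or one from $L_-$ to $L_+$, and $\sigma+\eta$ increases by zero or two. Together with Lemma~\ref{lem:links}(2), this gives $|\delta(L_+)-\delta(L_-)|\le2$.

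It remains to show that $\delta(L)\le0$ when $L$ has an alternating diagram. Let $j$ be the number of connected components of this diagram, and let $L'$ be a connected sum of these components, obtained by $j-1$ band moves. We have $\sigma(L)=\sigma(L')$ and $\eta(L)\ge j-1$. By Lemmas~\ref{lem:links}(1) and~\ref{lem:turaev},
\[
s_\infty(L)\le s_\infty(L')+j-1\le\sigma(L')+j-1\le\sigma(L)+\eta(L).\qedhere
\]
\end{proof}

\section{The alternation number of a closed 3-braid}\label{sec:main}

We now compare the upper and lower bounds.

\begin{theorem}\label{thm:main}
Let $\beta$ be a 3-braid of the form \eqref{eq:form} with $n\ge1$.
\begin{enumerate}
\item If $w<0$, or if $w=0$ and $\widehat\beta$ is a knot, then
\[
\alt(\widehat\beta)=\dalt(\widehat\beta)=g_T(\widehat\beta)=n.
\]
\item If $p\le2n+1$, then
\[
\alt(\widehat\beta)=\dalt(\widehat\beta)=g_T(\widehat\beta)=n-1.
\]
\end{enumerate}
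\end{theorem}

The proof needs the signature and the nullity.

\begin{lemma}\label{lem:signature}
For a 3-braid $\beta$ of the form \eqref{eq:form}, we have $\sigma(\widehat\beta)=w-2n$ and $\eta(\widehat\beta)=0$. In particular, $\widehat\beta$ is non-split.
\end{lemma}

\begin{proof}
Erle's formula~\cite{erle} states that $\sigma(\widehat\beta)=4n-p+q$, which is $w-2n$. The determinant of $\widehat\beta$ is $|2-\mathrm{tr}\,\rho(\beta)|$, where $\rho$ is the reduced Burau representation at $-1$:
\[
\rho(\sigma_1^{-1})=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\rho(\sigma_2)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\rho(\Delta^2)=-I.
\]
A product of the first two matrices in which both occur has trace at least three. So the determinant is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower} and Lemmas~\ref{lem:turaev} and~\ref{lem:signature},
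\begin{equation}\label{eq:chain}
n+\frac{s_\infty(\widehat\beta)-w}{2}\le\min\{\alt(\widehat\beta),\,g_T(\widehat\beta)\}.
\end{equation}
Both $\alt(\widehat\beta)$ and $g_T(\widehat\beta)$ are at most $\dalt(\widehat\beta)$.

(1) Let $\ell$ be the number of components of $\widehat\beta$. The hypothesis gives $w+\ell<3$, so $s_\infty(\widehat\beta)\ge w$ by Lemma~\ref{lem:links}(4). Thus the left side of \eqref{eq:chain} is at least $n$. On the other side, $\dalt(\widehat\beta)\le n$ by \cite[Theorem~2.5]{AK}.

(2) By Lemma~\ref{lem:links}(3), we have $s_\infty(\widehat\beta)\ge w-2$. Thus the left side of \eqref{eq:chain} is at least $n-1$, while $\dalt(\widehat\beta)\le n-1$ by Theorem~\ref{thm:upper}.
\end{proof}

Including mirror images and the case $n=0$, we see that every knot of the form \eqref{eq:form} with $nw\le0$ has $\alt=\dalt=|n|$.

\begin{corollary}\label{cor:garside}
Let $K$ be a knot which is the closure of $\Delta^{2k}\prod_{i=1}^r\sigma_1^{a_i}\sigma_2^{b_i}$, where $a_i,b_i\ge2$. If $k$ lies in the closed interval with end points $-r$ and $-\frac16\sum(a_i+b_i)$, then
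\[
\alt(K)=\dalt(K)=|k+r|.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:two}, as in \cite[Lemma~3.5]{AK}, the braid is conjugate to
\[
\Delta^{2(k+r)}\prod_{i=1}^r\sigma_1^{-1}\sigma_2^{a_i-2}\sigma_1^{-1}\sigma_2^{b_i-2}.
\]
Since $K$ is a knot, the letter $\sigma_2$ occurs in the product. So the braid is conjugate to one of the form \eqref{eq:form} with $n=k+r$ and $w=6k+\sum(a_i+b_i)$. The hypothesis says that $nw\le0$.
\end{proof}

\begin{remark}
For a knot $K$ in Theorem~\ref{thm:main}(1), inequality \eqref{eq:chain} forces $s_\infty(K)=w$. The Rasmussen invariant is $s(K)=w-2$ (see \cite{greene}, \cite{martin}). So $s_\infty$ and $s$ differ on all of these knots, and
\[
\alt(K)=\tfrac12|s(K)-\sigma(K)|+1.
\]
Moreover, $s_\infty$ and $\sigma$ are concordance invariants. Hence every knot smoothly concordant to $K$ has alternation number at least $n$.
\end{remark}

\section{On closed 3-braids of positive writhe}\label{sec:rest}

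The lower bound in the proof of Theorem~\ref{thm:main}(2) does not use the condition on $p$. So $\alt(\widehat\beta)\ge n-1$ for every braid of the form \eqref{eq:form} with $n\ge1$. This value also occurs for some braids with $p>2n+1$.

\begin{proposition}\label{prop:examples}
Let $0\le j\le n-1$. Let $\alpha$ be a word in $\sigma_1^{-1}$ and $\sigma_2$ in which $\sigma_1^{-1}$ occurs at least once and at most $2(n-j)+1$ times. Then the closure of
\[
\Delta^{2n}\sigma_1^{-2j}\sigma_2\,\sigma_1^{-2j}\alpha
\]
has alternation number $n-1$.
\end{proposition}

\begin{proof}
The braid is conjugate to one of the form \eqref{eq:form} with the same $n$, so only the upper bound is needed. By \eqref{eq:zero}, we have $\sigma_1^{-2}\sigma_2^{-1}\sigma_1^{-2}=\Delta^{-2}\sigma_2$. So, when $j\ge1$, changing the displayed crossing $\sigma_2$ replaces $(n,j)$ by $(n-1,j-1)$. After $j$ crossing changes we reach $\Delta^{2(n-j)}\sigma_2\alpha$. By Theorem~\ref{thm:upper}, a further $n-j-1$ crossing changes give an alternating link.
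\end{proof}

\begin{corollary}
For every $n\ge1$ and every even $w\ge2n+2$, there is a knot of the form \eqref{eq:form} with these values of $n$ and $w$ whose alternation number is $n-1$.
\end{corollary}

\begin{proof}
In Proposition~\ref{prop:examples}, take $j=n-1$ and $\alpha=\sigma_1^{-3}\sigma_2^{w-2n-2}$. The writhe is $w$, and the permutation of the braid is a 3-cycle.
\end{proof}

\begin{remark}
For knots with $n\ge1$, we have shown that $w\le0$ forces $\alt=n$, and that no even value $w\ge2n+2$ does. For $n\ge2$, we do not know whether $\alt=n$ holds for all knots with $2\le w\le2n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{abe} T. Abe, \textit{An estimation of the alternation number of a torus knot}, J. Knot Theory Ramifications \textbf{18} (2009), 363--379.

\bibitem{AK} T. Abe and K. Kishimoto, \textit{The dealternating number and the alternation number of a closed 3-braid}, arXiv:0808.0573.

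\bibitem{adams} C. Adams et al., \textit{Almost alternating links}, Topology Appl. \textbf{46} (1992), 151--165.

\bibitem{CC} A. Cavallo and C. Collari, \textit{Slice-torus concordance invariants and Whitehead doubles of links}, arXiv:1806.10358.

\bibitem{CG} A. Chandler and E. Gorsky, \textit{Structures in HOMFLY-PT homology}, arXiv:2209.13058.

\bibitem{DL} O. Dasbach and A. Lowrance, \textit{Turaev genus, knot signature, and the knot homology concordance invariants}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2631--2645.

\bibitem{DGR} N. Dunfield, S. Gukov and J. Rasmussen, \textit{The superpolynomial for knot homologies}, Experiment. Math. \textbf{15} (2006), 129--159.

\bibitem{erle} D. Erle, \textit{Calculation of the signature of a 3-braid link}, Kobe J. Math. \textbf{16} (1999), 161--175.

\bibitem{GL} C. McA. Gordon and R. Litherland, \textit{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

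\bibitem{GHM} E. Gorsky, M. Hogancamp and A. Mellit, \textit{Tautological classes and symmetry in Khovanov--Rozansky homology}, arXiv:2103.01212.

\bibitem{greene} J. Greene, \textit{On closed 3-braids with unknotting number one}, preprint (2009).

\bibitem{JKK} H. Jung, S. Kang and S. Kim, \textit{Concordance invariants and the Turaev genus}, arXiv:2010.00031.

\bibitem{kawauchi} A. Kawauchi, \textit{On alternation numbers of links}, Topology Appl. \textbf{157} (2010), 274--279.

\bibitem{KR} M. Khovanov and L. Rozansky, \textit{Matrix factorizations and link homology II}, Geom. Topol. \textbf{12} (2008), 1387--1425.

\bibitem{lewark} L. Lewark, \textit{Rasmussen's spectral sequences and the $\mathfrak{sl}_N$-concordance invariants}, Adv. Math. \textbf{260} (2014), 59--83.

\bibitem{LL} L. Lewark and A. Lobb, \textit{New quantum obstructions to sliceness}, Proc. Lond. Math. Soc. \textbf{112} (2016), 81--114.

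\bibitem{livingston} C. Livingston, \textit{Computations of the Ozsv\'ath--Szab\'o knot concordance invariant}, Geom. Topol. \textbf{8} (2004), 735--742.

\bibitem{lowrance} A. Lowrance, \textit{The Khovanov width of twisted links and closed 3-braids}, Comment. Math. Helv. \textbf{86} (2011), 675--706.

\bibitem{martin} G. Martin, \textit{Annular Rasmussen invariants: properties and 3-braid classification}, arXiv:1909.09245.

\bibitem{murasugi} K. Murasugi, \textit{On closed 3-braids}, Mem. Amer. Math. Soc. \textbf{151} (1974).

\bibitem{rasmussen} J. Rasmussen, \textit{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. \textbf{19} (2015), 3031--3104.

\bibitem{stoimenow} A. Stoimenow, \textit{The skein polynomial of closed 3-braids}, J. Reine Angew. Math. \textbf{564} (2003), 167--180.

\bibitem{truol} P. Tru\"ol, \textit{The upsilon invariant at 1 of 3-braid knots}, arXiv:2108.03674.

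\bibitem{turaev} V. Turaev, \textit{A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. \textbf{33} (1987), 203--225.

\bibitem{yamada} S. Yamada, \textit{The minimal number of Seifert circles equals the braid index of a link}, Invent. Math. \textbf{89} (1987), 347--356.

\end{thebibliography}

\end{document}
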